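\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Sharp time averaging estimates for nonautonomous and random linear parabolic equations}
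\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mierczy\'nski and Shen proved that, when only the zero order coefficients of a linear parabolic problem depend on time, its principal Lyapunov exponent is at least the principal eigenvalue of the averaged problem. We determine the size of the difference. It is bounded above and below by an explicit quadratic functional of the fluctuations, with constants that are independent of the time scale and have the optimal growth in the amplitude. We also let all the coefficients depend on time, and show that the averaging inequality holds for every potential in exactly two cases: the diffusion--drift operators have a common reversible measure, or they are scalar multiples of one operator. The two-sided estimate holds in both. For nonautonomous equations we characterize equality without minimality or unique ergodicity.
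\end{abstract}

\section{Introduction}

A model of growth and dispersal in a fluctuating environment is often simplified by replacing its coefficients with their time averages. One then wants to know the sign and the size of the resulting error in the growth rate. We study these two questions for the nonautonomous equation
\begin{equation}\label{eq}
u_t=Lu+c(t,x)u,\qquad Lu:=\dv(a(t,x)\nabla u)+b(t,x)\cdot\nabla u,
\end{equation}
on $D\subset\RR^N$, with one of the boundary conditions
\[
u=0\quad\text{(Dirichlet)},\qquad
\cB u:=(a\nu+\tau(t,x))\cdot\nabla u+d(t,x)u=0\quad\text{(Robin)}.
\]
Here $\nu$ is the outer unit normal and $\tau$ is tangent to $\p D$. The Neumann condition is the Robin condition with $d=0$. In the Dirichlet case we put $\tau=0$ and $d=0$. We also consider the random equation, that is, \eqref{eq} with coefficients
\begin{equation}\label{req}
(a,b,c,\tau,d)(\theta_t\omega,x),
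\end{equation}
where $((\Omega,\mathcal F,\mathbb P),\{\theta_t\}_{t\in\RR})$ is an ergodic metric dynamical system. Periodic equations correspond to a rotation of the circle.

Hats denote averages. For \eqref{req} these are expectations. For \eqref{eq} they are pointwise limits of the time averages over a sequence of intervals $[S_i,T_i]$ with $T_i-S_i\to\infty$. We fix $\alpha\in(0,1)$ and assume the following.
\begin{itemize}
\item[(A1)] $D$ is a bounded connected open set with $C^3$ boundary.
\item[(A2)] The coefficients are bounded and jointly measurable. The matrix $a$ is symmetric and $a\xi\cdot\xi\ge\alpha_0|\xi|^2$, where $\alpha_0>0$. As functions of $x$, $a$ and $\tau$ are bounded in $C^{1,1}$ and $b$ is bounded in $C^{0,1}$, uniformly in $t$ or $\omega$.
\item[(A3)] $\hat c\in C^\alpha(\bar D)$ and $\hat d\in C^{1+\alpha}(\p D)$.
\end{itemize}
The equations of \cite{MS} take this form, with $a,b,\tau$ independent of time, after the boundary condition is multiplied by a positive function of $x$.

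Let $U(T,S)$ be the weak solution operator on $L_2(D)$. The endpoints $\lambda_{\inf},\lambda_{\sup}$ of the principal spectrum of \eqref{eq} are the lower and upper limits of $\ln\norm{U(T,S)}/(T-S)$ as $T-S\to\infty$. By the subadditive ergodic theorem, the principal Lyapunov exponent of \eqref{req} is
\begin{equation}\label{lyap}
\lambda=\lim_{T\to\infty}\frac1T\,\EE\ln\norm{U_\omega(T,0)}
=\inf_{T>0}\frac1T\,\EE\ln\norm{U_\omega(T,0)}.
\end{equation}
Let $\hat\lambda$ and $\phi>0$ be the principal eigenvalue and eigenfunction of the averaged equation.

Suppose that $a,b,\tau$ do not depend on time. Extending \cite{HSV,MS03}, Mierczy\'nski and Shen \cite[Theorems 6.1 and 6.2]{MS} proved that $\lambda\ge\hat\lambda$, with equality precisely when $c-\hat c$ is independent of $x$ and $d=\hat d$. They assume smoothness in time and a continuity property of $U$. They also prove nonautonomous versions, in which equality is characterized for minimal and uniquely ergodic coefficients.

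To state our results, let $e_0>0,e_1,\dots$ be an orthonormal eigenbasis of $-\Delta$ on $D$, with the Dirichlet condition in the Dirichlet case and the Neumann condition in the Robin case. Let $\mu_0<\mu_1\le\cdots$ be the eigenvalues and put $\gamma_k=\mu_k-\mu_0$. For each $t$ or $\omega$ define
\[
\cR(v)=\int_D\frac{(L+c-\hat\lambda)\phi}{\phi}\,v\,dx-\int_{\p D}\frac{\cB\phi}{\phi}\,v\,dS,
\qquad v_k=\cR(e_0e_k),
\]
omitting the boundary integral in the Dirichlet case. In the setting of \cite{MS} this is simply
\[
v_k=\int_D(c-\hat c)e_0e_k\,dx-\int_{\p D}(d-\hat d)e_0e_k\,dS,
\]
which involves neither $L$ nor $\phi$. In the random case let $\sigma_k$ be the spectral measure of $v_k$, so that $\EE[v_k\cdot v_k\circ\theta_t]=\int e^{ist}\,d\sigma_k(s)$. Put
\begin{gather*}
Q=\sum_{k\ge1}\int_\RR\frac{\gamma_k}{\gamma_k^2+s^2}\,d\sigma_k(s),\qquad
M=\norm{c-\hat c}_\infty+\norm{d-\hat d}_\infty^2,\\
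n=N+2\quad\text{(Dirichlet)},\qquad n=N\quad\text{(Robin)}.
\end{gather*}
Consider the following two conditions, each required for a.e.\ $t$ or $\omega$.
\begin{itemize}
\item[(R)] $\tau=0$ and $b=a\nabla g$ for a function $g=g(x)$ independent of time.
\item[(S)] $(a,b,\tau)=\vartheta\,(\hat a,\hat b,\hat\tau)$ for a scalar $\vartheta$ independent of $x$.
\end{itemize}
The setting of \cite{MS} is (S) with $\vartheta=1$. We prove the following.

{\em
\begin{itemize}
\item[1)] If \eqref{req} satisfies \textup{(R)} or \textup{(S)}, then
\[
\frac{Q}{C(1+M)}\le\lambda-\hat\lambda\le C(1+M)^{n/2}Q .
\]
The constant $C$ depends only on $D$, the averaged equation and the bounds for $a,b,\tau$ in \textup{(A2)}. Both powers of $1+M$ are optimal \textup{(}Theorem~\ref{main}\textup{)}.
\item[2)] For given $a,b,\tau,d$, the inequality $\lambda\ge\hat\lambda$ holds for every $c$ if and only if \textup{(R)} or \textup{(S)} holds. There is also an exact criterion when $\hat c$ is prescribed, and a corrected inequality valid for all equations \textup{(}Theorem~\ref{range}\textup{)}.
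\item[3)] The estimate in \textup{1)} has a counterpart for \eqref{eq} along any sequence of averaging intervals. It characterizes equality with no recurrence or ergodicity assumption \textup{(}Theorem~\ref{nonaut}\textup{)}.
\end{itemize}
}

Some comments on related work are in order. For periodic equations, Liu, Lou, Peng and Zhou \cite{LLPZ} proved monotonicity of the principal eigenvalue in the frequency in two subcases of (R). Together with the high frequency limit of Nadin \cite{Na}, this gives $\lambda\ge\hat\lambda$ in those cases. They also gave two examples with $\lambda<\hat\lambda$. Result 2) identifies all the operators for which such examples exist. For recent work on nonperiodic equations see \cite{BNR,LLW}. In particular, \cite{LLW} contains averaging inequalities and frequency limits for the Neumann problem. We know of no earlier two-sided estimate for $\lambda-\hat\lambda$. The closest analogue of 1) is due to Dolgopyat and Sarig \cite{DS}, who compare the logarithmic moment generating function of a bounded additive functional of a uniformly elliptic, discrete time Markov chain with its variance.

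Testing the equation for $\ln u$ against the product of the direct and adjoint eigenfunctions is an idea going back to Donsker and Varadhan \cite{DV}; see also \cite{LLPZ,Ma}. The linear corrector used below is a standard tool of homogenization. The main new steps are the two nonlinear functionals in Section~\ref{s3}, which compare the solution with the corrector at arbitrary amplitude, and the classification in Section~\ref{s4}.

Section~\ref{s2} contains notations and weighted inequalities. Section~\ref{s3} gives estimates on finite time intervals. In Section~\ref{s4} we study the balance condition on which they rest. The main theorems are stated and proved in Section~\ref{s5}.

\section{Notations and elementary lemmas}\label{s2}

Constants $C$, and those implicit in $\asymp$, have the dependence described in 1). Further dependence is shown by a subscript.

Let $\phi^*>0$ be the principal eigenfunction of the adjoint averaged problem. By elliptic regularity and the Hopf lemma \cite{GT}, $\phi\in C^{2+\alpha}(\bar D)$ and $\phi^*\in C^1(\bar D)$. Each of $\phi,\phi^*,e_0$ is comparable to $\dist(x,\p D)$ in the Dirichlet case and to $1$ in the Robin case. Put
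\[
\rho=\phi\phi^*,\qquad dm=\rho\,dx,
\]
normalized so that $m(D)=1$. For functions, $\norm{\cdot}_q$ is the norm of $L_q(m)$, $\norm{\cdot}=\norm{\cdot}_2$, and $\bar f=\int f\,dm$. Let $\cV$ be $H^1_0(D)$ or $H^1(D)$, according to the boundary condition, and let
\[
\cH=\{f\in H^1_{\rm loc}(D):\norm f+\norm{\nabla f}<\infty\}.
\]
The pairing $\langle\cdot,\cdot\rangle$ of $\cH^*$ and $\cH$ extends the inner product of $L_2(m)$.

\begin{lemma}\label{hardy}
Multiplication by any of $\phi,\phi^*,e_0$ is an isomorphism of $\cH$ onto $\cV$. The space $C^\infty(\bar D)$ is dense in $\cH$, and so is $C_c^\infty(D)$ in the Dirichlet case. Moreover,
\begin{equation}\label{HP}
\norm{f-\bar f}+\norm{f-\bar f}_{L_2(dx)}\le C\norm{\nabla f}.
\end{equation}
The quantity $C(\norm f_1+\norm{\nabla f}_1)$ bounds $\int_D|f|\phi^*dx$ and, in the Robin case, $\int_{\p D}|f|\,dS$.
\end{lemma}
\begin{proof}
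The Robin case is classical. In the Dirichlet case use, along the normals, the inequalities
\[
\int_0^\infty f^2\,ds\le4\int_0^\infty s^2|f'|^2\,ds,\qquad
\int_0^\infty s|f|\,ds\le\frac12\int_0^\infty s^2|f'|\,ds,
\]
valid when $f$ vanishes for large $s$. They give $\cH\hookrightarrow L_2(dx)$ and the last assertion. Together with Hardy's inequality in $H_0^1$, this yields the isomorphisms, and hence the density. The embedding $\cH\hookrightarrow L_2(m)$ is then compact, and \eqref{HP} follows since $D$ is connected.
\end{proof}

\begin{lemma}\label{smooth}
There is $r_0>0$ such that for $0<r\le r_0$ there is a finite rank self-adjoint operator $P$ on $L_2(m)$, whose range consists of Lipschitz functions, with
\begin{gather*}
\norm{f-Pf}\le Cr\norm{\nabla f},\qquad \norm{\nabla Pf}+r^{n/2}\norm{\nabla Pf}_\infty\le C\norm{\nabla f},\\
r^{n/2}\norm{\nabla Pf}\le C\norm{\nabla f}_1,\qquad
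\norm{Pf}_1+r\norm{\nabla Pf}_1+r^{n/2}\norm{Pf}\le C\norm f_1.
\end{gather*}
Consequently, if $m\{f\ne0\}$ is sufficiently small, then
\begin{equation}\label{FK}
\norm f\le C\,m\{f\ne0\}^{1/n}\norm{\nabla f}.
\end{equation}
\end{lemma}
\begin{proof}
Take a maximal $r$-separated set $\{x_i\}\subset D$ and a partition of unity $\{p_i\}$ with $p_i$ supported in $B(x_i,2r)$, $p_i\ge1/C$ on $D\cap B(x_i,r)$, and $|\nabla p_i|\le C/r$. Put
\[
f_i=\int fp_i\,dm\Big/\int p_i\,dm,\qquad Pf=\sum_i f_ip_i .
\]
Enclose $D\cap B(x_i,6r)$ in a set $D_i\subset D$ of diameter at most $Cr$, which is either a ball at distance at least $r$ from $\p D$, or a cube resting on $\p D$ in coordinates that flatten the boundary. These sets have bounded overlap, and $\int p_i\,dm\asymp m(D_i)\ge r^n/C$.

On $D_i$ the weight is comparable to a constant or to $x_N^2$. The $L_q(m)$ Poincar\'e inequality, $q=1,2$, therefore holds there with constant $Cr$, by applying its one-dimensional version in each variable. Thus $\norm{f-f_l}_{L_q(D_i,m)}\le Cr\norm{\nabla f}_{L_q(D_i,m)}$ whenever the supports of $p_l$ and $p_i$ meet. On the support of $p_i$ we get
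\[
|\nabla Pf|=\Bigl|\sum_l(f_l-f_i)\nabla p_l\Bigr|\le Cm(D_i)^{-1/q}\norm{\nabla f}_{L_q(D_i,m)}.
\]
Also $|f_i|\le Cm(D_i)^{-1}\norm f_{L_1(D_i,m)}$. Summing over $i$ gives the bounds for $P$. They imply $\norm f\le Cr\norm{\nabla f}+Cr^{-n/2}m\{f\ne0\}^{1/2}\norm f$. Taking for $r$ a large multiple of $m\{f\ne0\}^{1/n}$ proves \eqref{FK}.
\end{proof}

At a given $t$ or $\omega$, the bilinear form of the equation is
\[
\cE(u,v)=\int_D(a\nabla u\cdot\nabla v-v\,b\cdot\nabla u-cuv)\,dx+\int_{\p D}(\tau\cdot\nabla u+du)v\,dS.
\]
Extend $\nu\otimes\tau-\tau\otimes\nu$ to a skew-symmetric $C^{1,1}$ matrix field $K$ on $\bar D$, and let $(\dv K)_l=\sum_i\p_iK_{il}$. Then
\begin{equation}\label{skew}
\int_{\p D}v\,\tau\cdot\nabla u\,dS=\int_D(K\nabla u\cdot\nabla v+v\dv K\cdot\nabla u)\,dx .
\end{equation}
Hence $\cE$ is bounded on $\cV$ and satisfies G\aa rding's inequality. The usual theory of weak solutions applies, including the comparison principle.

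Put $j=b+a\nabla\ln(\phi/\phi^*)$ and $J=\rho j-\dv(\rho K)$. Note that $|J|\le C\sqrt\rho$, since we take $K=0$ in the Dirichlet case. For smooth $f,v$, the product rule and \eqref{skew} give
\begin{align}
\cD(f,v)&:=\cE(\phi f,\phi^*v)-\cE(\phi,\phi^*fv)\notag\\
&=\int(a\nabla f\cdot\nabla v-v\,j\cdot\nabla f)\,dm+\int_{\p D}\rho v\,\tau\cdot\nabla f\,dS\label{D1}\\
&=\int(a+K)\nabla f\cdot\nabla v\,dm-\int_Dv\,J\cdot\nabla f\,dx.\label{D2}
\end{align}
By Lemma~\ref{hardy}, $\cD$ is a bounded form on $\cH$. Define
\[
\cJ(f):=-\cD(f,1)=\int_DJ\cdot\nabla f\,dx,\qquad
|\cJ|_*^2:=\sup_{\nabla f\ne0}\frac{\cJ(f)^2}{\int a\nabla f\cdot\nabla f\,dm}.
\]
The equations for $\phi$ and $\phi^*$ show that the averaged functional $\hat\cJ$ vanishes.

\begin{definition}
The equation is \emph{balanced} if $\cJ=0$ for a.e.\ $t$ (a.e.\ $\omega$ in the random case).
\end{definition}

This condition involves $c,d$ only through $\hat c,\hat d$. It holds under (S), because then $\cJ=\vartheta\hat\cJ$. It holds under (R), because then $\phi^*$ is a multiple of $e^g\phi$, so that $j=0$.

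In a balanced equation, $\cD$ vanishes when either argument is constant and $\int fJ\cdot\nabla f\,dx=0$. Therefore
\begin{equation}\label{sector}
\cD(f,f)=\int a\nabla f\cdot\nabla f\,dm,\qquad|\cD(f,v)|\le C\norm{\nabla f}\norm{\nabla v}.
\end{equation}

Finally, put
\[
\kappa=\cR(\rho)=(\hat\cE-\cE)(\phi,\phi^*),\qquad V(v)=\cR(\rho(v-\bar v)).
\]
We have $|(L+c-\hat\lambda)\phi|\le C+M\phi$ and, in the Robin case, $|\cB\phi|\le C(1+\sqrt M)$. Thus Lemma~\ref{hardy} gives
\begin{equation}\label{V}
|V(v)|\le C\bigl((1+M)\norm v_1+(1+M)^{1/2}\norm{\nabla v}_1\bigr).
\end{equation}

We shall use the chain rule $\frac d{dt}\int G(f_1,f_2)\,dm=\sum_i\langle\p_tf_i,\p_iG(f_1,f_2)\rangle$. It holds for $f_i\in L_2(\cH)\cap H^1(\cH^*)$ and smooth $G$ with bounded second derivatives, by mollification in time. It also holds, with the obvious extra term, when $G$ depends on an absolutely continuous scalar function of $t$.

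\section{Growth on finite time intervals}\label{s3}

Fix $S<T$. The substitution $u=\phi f\exp\int_S^t(\hat\lambda+\kappa)$ turns \eqref{eq} into
\begin{equation}\label{f}
\langle f_t,v\rangle=-\cD(f,v)+V(fv),\qquad v\in\cH.
\end{equation}
Since $\phi^2\asymp\rho$, the quantity
\[
\Delta(S,T):=\ln\norm{U(T,S)}-\int_S^T(\hat\lambda+\kappa)\,dt
\]
differs by at most $C$ from the logarithm of the norm of the solution operator of \eqref{f} on $L_2(m)$.

For a balanced equation define the \emph{corrector} $\chi$ by
\begin{equation}\label{chi}
\langle\chi_t,v\rangle=-\cD(\chi,v)+V(v),\qquad\chi(S)=0.
\end{equation}
Taking $v=1$ gives $\bar\chi=0$. Taking $v=\chi$ and using \eqref{HP}, \eqref{sector} and \eqref{V} gives $\norm{\chi(t)}\le C_M$. We also put
\[
y_k(t)=\int_S^te^{-\gamma_k(t-s)}v_k(s)\,ds,\qquad Q(S,T)=\sum_{k\ge1}\gamma_k\int_S^Ty_k^2\,dt.
\]

\begin{proposition}\label{compare}
For a balanced equation, $\int_S^T\norm{\nabla\chi}^2dt\asymp Q(S,T)$.
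\end{proposition}
\begin{proof}
Let $dm_0=e_0^2\,dx$ and $\cD^0(f,v)=\int\nabla f\cdot\nabla v\,dm_0$. Let $\chi^0$ solve \eqref{chi} with $m,\rho,\cD$ replaced by $m_0,e_0^2,\cD^0$ and with $\cR$ unchanged. The functions $e_k/e_0$ form an orthonormal eigenbasis of $\cD^0$ in $L_2(m_0)$, with eigenvalues $\gamma_k$. Hence $\chi^0=\sum_{k\ge1}y_ke_k/e_0$ and $Q(S,T)=\int_S^T\cD^0(\chi^0,\chi^0)\,dt$.

Multiplication by $\varrho=\rho/e_0^2$ is an automorphism of $\cH$ by Lemma~\ref{hardy}. If $\bar v=0$, test the equation for $\chi^0$ with $\varrho v$ and subtract it from \eqref{chi}. The sources cancel, so $y=\chi-\chi^0$ satisfies
\[
\langle y_t,v\rangle=-\cD(\chi,v)+\cD^0(\chi^0,\varrho v).
\]
The choices $v=y-\bar y$ and $v=(y-\int y\,dm_0)/\varrho$ give, respectively,
\begin{align*}
\tfrac12\tfrac d{dt}\norm{y-\bar y}^2+\cD(y,y)&\le C\norm{\nabla\chi^0}\norm{\nabla y},\\
\tfrac12\tfrac d{dt}\norm{y-{\textstyle\int}y\,dm_0}_{L_2(m_0)}^2+\cD^0(y,y)&\le C\norm{\nabla\chi}\norm{\nabla y}.
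\end{align*}
As $y(S)=0$, the integral $\int_S^T\norm{\nabla y}^2$ is bounded both by $C\int_S^T\norm{\nabla\chi^0}^2$ and by $C\int_S^T\norm{\nabla\chi}^2$. The triangle inequality finishes the proof.
\end{proof}

\begin{proposition}[Lower bound]\label{lower}
Every equation satisfies
\[
\Delta(S,T)\ge-\frac14\int_S^T|\cJ|_*^2\,dt-C.
\]
A balanced equation satisfies $\Delta(S,T)\ge Q(S,T)/(C(1+M))-C$.
\end{proposition}
\begin{proof}
Solve \eqref{f} with $f(S)=1$. Then $f$ and $1/f$ are bounded on $[S,T]\times D$. To see this, compare $u$ with multiples of
\[
e^{k't}(1-e^{-k\phi}),\ \ e^{-k't}(e^{k\phi}-1)\quad\text{(Dirichlet)},\qquad
e^{\pm(k't+k\zeta)}\quad\text{(Robin)},
\]
where $\zeta\in C^2(\bar D)$ has $\nabla\zeta=\nu$ on $\p D$, and first $k$ and then $k'$ is taken large.

Put $h=\ln f$ and $\Gamma=a\nabla h\cdot\nabla h$. Testing \eqref{f} with $v/f$, for bounded $v\in\cH$, gives
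\begin{equation}\label{h}
\langle h_t,v\rangle=-\cD(h,v)+\int\Gamma v\,dm+V(v).
\end{equation}
In particular $\bar h'=\bar\Gamma+\cJ(h)\ge-\frac14|\cJ|_*^2$. Since $\ln\norm{f(T)}\ge\bar h(T)$ by Jensen's inequality, the first assertion follows. In the balanced case $\bar h'=\bar\Gamma$, and by Proposition~\ref{compare} it remains to prove
\begin{equation}\label{goal}
\int_S^T\norm{\nabla\chi}^2\,dt\le C(1+M)\int_S^T\bar\Gamma\,dt.
\end{equation}

Put $z=h-\bar h$. For $\Lambda\ge1$ let $\sigma(s)=\Lambda\tanh(s/\Lambda)$ and
\[
G(z,\chi)=\tfrac12\chi^2-\sigma(z)\sigma(\chi)+\tfrac12\sigma(z)^2,\qquad Z=G_z+G_\chi.
\]
Then $G\ge0$, $|G_z|\le2\Lambda$, and the Hessian of $G$ is bounded independently of $\Lambda$. Also
\[
G_{\chi\chi}=1-\sigma(z)\sigma''(\chi)\ge1-\frac4{3\sqrt3}>\frac15 .
\]
The function $Z$ and its first derivatives vanish at the origin, and its second derivatives are bounded by $C/\Lambda$. By Taylor's formula, \eqref{V} and \eqref{HP},
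\[
|V(Z)|\le C(1+M)\Lambda^{-1}\bigl(\norm{\nabla z}^2+\norm{\nabla\chi}^2\bigr).
\]
From \eqref{chi} and \eqref{h},
\[
\frac d{dt}\int G\,dm=-\cD(z,G_z)-\cD(\chi,G_\chi)+\int(\Gamma-\bar\Gamma)G_z\,dm+V(Z).
\]
In the first two terms, the parts of \eqref{D2} containing $J$ add up to $\int J\cdot\nabla[G(z,\chi)]\,dx$. This vanishes by balance for smooth $z,\chi$, and in general by Lemma~\ref{hardy}. The remaining parts are at most $-\frac{\alpha_0}{10}\norm{\nabla\chi}^2+C\norm{\nabla z}^2$. The third term is at most $4\Lambda\bar\Gamma$, and $\alpha_0\norm{\nabla z}^2\le\bar\Gamma$. Taking for $\Lambda$ a large multiple of $1+M$, we obtain
\[
\frac d{dt}\int G\,dm\le-\frac{\alpha_0}{20}\norm{\nabla\chi}^2+C(1+M)\bar\Gamma.
\]
As $G\ge0$, and $G=0$ at time $S$, this proves \eqref{goal}.
\end{proof}

\begin{proposition}[Upper bound]\label{upper}
A balanced equation satisfies
\[
\Delta(S,T)\le C(1+M)^{n/2}Q(S,T)+C_M.
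\]
\end{proposition}
\begin{proof}
By positivity it suffices to estimate a solution $f\ge0$ of \eqref{f} with $f(T)\ne0$. Take $P$ from Lemma~\ref{smooth} with $r=r_0(1+M)^{-1/2}$, and put
\[
\eta=P\chi,\quad\xi=\chi-\eta,\quad g=e^{-\eta}f,\quad
Y=r^{-n/2}\norm{\nabla\chi},\quad W(v)=V(v-Pv).
\]
Then $\eta(S)=0$, $\norm\eta_\infty\le C_M$, $\norm{\nabla\eta}_\infty\le CY$, and
\begin{equation}\label{W}
|W(v)|\le C(r^{-2}\norm v_1+r^{-1}\norm{\nabla v}_1).
\end{equation}
Equations \eqref{f} and \eqref{chi} become
\begin{align*}
\langle\xi_t,v\rangle&=-\cD(\chi,v-Pv)+W(v),\\
\langle g_t,v\rangle&=-\cD(g,v)+W(gv)+R(g,v),
\end{align*}
where $R(g,v)=\cD(g,v)-\cD(e^\eta g,e^{-\eta}v)+\cD(\chi,P(gv))$. We claim that
\begin{equation}\label{R}
|R(g,v)|\le CY(\norm{\nabla g}\norm v+\norm g\norm{\nabla v})+CY^2\norm g\norm v .
\end{equation}
For the last term of $R$ use \eqref{sector} and $\norm{\nabla P(gv)}\le Cr^{-n/2}\norm{\nabla(gv)}_1$. Expand the first two terms by \eqref{D2}. The only contribution needing comment is $\int gv\,J\cdot\nabla\eta\,dx$. By balance we may replace $gv$ in it by $(g-\bar g)v+\bar g(v-\bar v)$, and then \eqref{HP} and $|J|\le C\sqrt\rho$ apply. This proves \eqref{R}.

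Put $\ell=\ln\norm g$, $\psi=g/\norm g$ and $X=\norm{\nabla\psi}$. Testing the equation for $g$ with $g$ gives
\begin{equation}\label{ell}
|\ell'|\le C(X^2+Y^2+r^{-2}).
\end{equation}

We now construct a truncated version of $\int g^2e^{-2\xi}\,dm$. Fix a smooth $\zeta\colon\RR\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a small $\ep>0$, to be chosen independently of $M$, put $k=(\ep r)^{-n/2}$ and
\begin{gather*}
\Theta(s)=s^2\zeta(s/k),\qquad E(s)=(e^{-2s}-1)\zeta(s/\ep),\\
G(\psi,\xi)=\psi^2+\Theta(\psi)E(\xi),\qquad\mathcal N=\norm g^2\int G(\psi,\xi)\,dm.
\end{gather*}
For $i=0,1,2$ we have $|\Theta^{(i)}(s)|\le C\min(|s|,k)^{2-i}$ and $|E^{(i)}|\le C\ep^{1-i}$. In particular $\frac12\norm g^2\le\mathcal N\le2\norm g^2$ for small $\ep$. Note also that $k(\norm{\nabla\chi}+\norm{\nabla\xi})\le C_\ep Y$.

Outside the set $\Sigma=\{\psi>k\}\cup\{|\xi|>\ep\}$ we have $G=\psi^2e^{-2\xi}$. Since $m\{\psi>k/2\}\le4(\ep r)^n$, inequality \eqref{FK} for $(\psi-k/2)_+$ gives
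\begin{equation}\label{high}
\int_{\{\psi>k\}}\psi^2\,dm\le C\ep^2r^2X^2 .
\end{equation}
The integral of $\psi^2$ over the rest of $\Sigma$ is at most $k^2\ep^{-2}\norm\xi^2\le C_\ep r^2Y^2$. Hence
\begin{equation}\label{bad}
\Xi:=r^{-1}\Bigl(\int_\Sigma\psi^2\,dm\Bigr)^{1/2}\le C\ep X+C_\ep Y.
\end{equation}

With $Z=\psi G_\psi+G_\xi$, the chain rule yields
\begin{align*}
\frac{\mathcal N'}{\norm g^2}={}&\ell'\int(2G-\psi G_\psi)\,dm
+\bigl[R(\psi,G_\psi)-\cD(\psi,G_\psi)\bigr]\\
&-\cD(\chi,G_\xi-PG_\xi)+W(Z).
\end{align*}
We estimate the four terms in turn.

(i) The function $2G-\psi G_\psi=(2\Theta-\psi\Theta')E$ vanishes for $\psi\le k$ and is bounded in modulus by $C\ep\psi^2$. By \eqref{high}, its integral is at most $C\ep\min(1,r^2X^2)$ in modulus. By \eqref{ell}, the first term is at most $C\ep(X^2+Y^2)$.

(ii) We have $G_\psi=2\psi+\Theta'E$, with $\norm{\Theta'E}\le C$ and $\norm{\nabla(\Theta'E)}\le C\ep X+C_\ep Y$. By \eqref{sector} and \eqref{R}, the second term is at most $(-2\alpha_0+C\ep)X^2+C_\ep(XY+Y^2)$.

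(iii) We have $\norm{\nabla G_\xi}\le CkX+C_\ep k^2\norm{\nabla\xi}$. By \eqref{sector} and Lemma~\ref{smooth}, the third term is at most $C_\ep(XY+Y^2)$.

(iv) Both $Z$ and $\nabla Z$ vanish a.e.\ outside $\Sigma$. Everywhere, $|Z|\le C\psi^2$ and $|\nabla Z|\le C\psi|\nabla\psi|+C_\ep k\psi|\nabla\xi|$. By \eqref{W} and \eqref{bad},
\[
|W(Z)|\le C\Xi^2+C\Xi(X+C_\ep Y)\le C\ep X^2+C_\ep(XY+Y^2).
\]

Fix $\ep$ so small that the total coefficient of $X^2$ is at most $-\alpha_0$. Young's inequality then gives $(\ln\mathcal N)'\le CY^2$. Therefore
\[
\ln\frac{\norm{f(T)}}{\norm{f(S)}}\le Cr^{-n}\int_S^T\norm{\nabla\chi}^2\,dt+C_M,
\]
and Proposition~\ref{compare} completes the proof.
\end{proof}

\section{Balanced equations}\label{s4}

In this section we consider \eqref{req}, with $a,b,\tau,d$ fixed. We use the standard fact that a principal eigenvalue, being isolated and algebraically simple, depends analytically on an analytic family of forms, as do suitably normalized direct and adjoint eigenfunctions in $\cV$ \cite[Chapter VII]{Ka}.

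\begin{proposition}\label{fail}
If the equation is not balanced for a given $\hat c$, then $\lambda<\hat\lambda$ for some bounded $c$ with mean $\hat c$.
\end{proposition}
\begin{proof}
There is $p\in C^\infty(\bar D)$ such that $\zeta_0(\omega)=-\cJ_\omega(p)$ is not a.s.\ zero. For small $s>0$ the function $\zeta=s^{-1}\int_0^s\zeta_0\circ\theta_t\,dt$ satisfies $\EE\zeta\zeta_0>0$. Its derivative along the flow, $\dot\zeta=(\zeta_0\circ\theta_s-\zeta_0)/s$, is bounded and has mean zero.

Let $\lambda^\ep$ be the principal eigenvalue of the elliptic problem with form
\[
(w,v)\mapsto\EE\,\cE_\omega(e^{\ep\zeta p}w,e^{-\ep\zeta p}v).
\]
Its operator is $\mathcal A^\ep w=\EE[e^{-\ep\zeta p}L_\omega(e^{\ep\zeta p}w)]+\hat cw$. In the Robin case its boundary condition is $\EE[e^{-\ep\zeta p}\cB_\omega(e^{\ep\zeta p}w)]=0$. We have $\lambda^0=\hat\lambda$ and
\[
\frac{d\lambda^\ep}{d\ep}\Big|_{\ep=0}
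=\EE\,\zeta\bigl[\cE_\omega(\phi,p\phi^*)-\cE_\omega(p\phi,\phi^*)\bigr]=-\EE\zeta\zeta_0<0.
\]
Fix $\ep$ with $\lambda^\ep<\hat\lambda$. There are $\mu<\hat\lambda$ and $w\in C^2(\bar D)$, positive on $\bar D$, with $\mathcal A^\ep w=\mu w$. In the Robin case take the principal eigenpair. In the Dirichlet case take $\mu\in(\lambda^\ep,\hat\lambda)$ and solve with $w=1$ on $\p D$.

Put $u_\omega=we^{\ep\zeta(\omega)p}$ and
\[
c'=\mu+\ep\dot\zeta p-\frac{L_\omega u_\omega}{u_\omega},\qquad
d'=-(a\nu+\tau)\cdot\nabla\ln u_\omega\quad\text{(Robin case only)}.
\]
These functions are bounded and have means $\hat c$ and $\hat d$. For the equation with coefficients $c',d'$, the function $e^{\mu t}u_{\theta_t\omega}$ is a supersolution comparable to $e^{\mu t}$. Since the solution operator at time $1$ is bounded from $L_2$ to $L_\infty$, the exponent of this equation is at most $\mu$. This settles the Dirichlet case.

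In the Robin case we must restore the given $d$. Let $D_s=\{x\in D:\dist(x,\p D)<s\}$, let $\pi$ be the nearest point projection onto $\p D$, and put
\[
c_s=c'-s^{-1}\mathbf 1_{D_s}\,(d'-d)\circ\pi .
\]
The mean of $c_s$ is $\hat c$. Integrating along the normals, we see that the forms belonging to $(c_s,d)$ and $(c',d')$ differ by
\[
O\Bigl(\int_{D_s}(|uv|+|\nabla(uv)|)\,dx\Bigr)=O(\sqrt s)\norm u_{H^1}\norm v_{H^1},
\]
uniformly in $\omega$. By the energy estimate, the solution operators at any fixed time converge in norm as $s\to0$, uniformly in $\omega$. The second formula in \eqref{lyap} shows that $(c_s,d)$ has exponent less than $\hat\lambda$ for small $s$.
\end{proof}

\begin{proposition}\label{rigid}
If the equation is balanced for every $\hat c\in C^\alpha(\bar D)$, then \textup{(R)} or \textup{(S)} holds.
\end{proposition}
\begin{proof}
\emph{Step 1: linearization.} Fix $\hat c$. By \eqref{sector} and the Lax--Milgram lemma, the relation $\hat\cD(f,p^*)=\hat\cD(p,f)$, $f\in\cH$, defines a bounded linear map $p\mapsto p^*$ on $\cH$ modulo constants. We claim that, for a.e.\ $\omega$,
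\begin{equation}\label{lin}
\cD_\omega(f,p^*)=\cD_\omega(p,f)\qquad\text{for all }f,p\in\cH.
\end{equation}

Call $p$ admissible if $p\in C_c^\infty(D)$ in the Dirichlet case, and if $p\in C^{2+\alpha}(\bar D)$ with $(\hat a\nu+\hat\tau)\cdot\nabla p=0$ on $\p D$ in the Robin case. Admissible functions are dense in $\cH$. In the Robin case this holds because they contain the image of $C^\alpha(\bar D)$ under a resolvent, which is an isomorphism of $\cV^*$ onto $\cV$.

For admissible $p$, the function $\phi_\ep=\phi e^{\ep p}$ is the principal eigenfunction for the averaged potential $\hat\lambda-\hat L\phi_\ep/\phi_\ep\in C^\alpha(\bar D)$. Write the derivative at $\ep=0$ of the adjoint eigenfunction $\phi_\ep^*$ as $\phi^*q$, with $q\in\cH$. For smooth $f$, balance says that
\[
\cE_\omega(\phi_\ep,f\phi^*_\ep)=\cE_\omega(f\phi_\ep,\phi^*_\ep)\quad\text{a.s.},
\]
an identity in which the potential cancels. Differentiating along a sequence $\ep\to0$, and using balance at $\ep=0$, gives $\cD_\omega(p,f)=\cD_\omega(f,q)$. Taking expectations shows that $q=p^*$. Separability and continuity now give \eqref{lin}.

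Put $w=(p^*-p)/2$. Balance implies $\dv(\rho j_\omega)=0$ in $D$. So for $p\in C_c^\infty(D)$, \eqref{D1} and \eqref{lin} give
\begin{equation}\label{w}
\cD_\omega(f,w)=\int p\,j_\omega\cdot\nabla f\,dm,\qquad f\in\cH.
\end{equation}
In particular
\begin{equation}\label{w2}
\dv\bigl(\rho(a_\omega\nabla w-(w+p)j_\omega)\bigr)=0\quad\text{in }D.
\end{equation}
The function $w$ does not depend on $\omega$, and both identities hold with hats as well.

\emph{Step 2: oscillating test functions.} Take $p_k=\zeta(x)\cos(k\xi\cdot x)$ with $\zeta\in C_c^\infty(D)$ and $\xi\in\RR^N\setminus\{0\}$. By \eqref{w} and \eqref{sector}, the corresponding $w_k$, normalized by $\bar w_k=0$, are bounded in $\cH$. Along a subsequence $k\to\infty$ they converge strongly in $L_{2,\rm loc}$, and $2\cos(k\xi\cdot x)\nabla w_k$ converges weakly. Integration by parts in directions orthogonal to $\xi$ shows that the weak limit has the form $\gamma(x)\xi$. Test \eqref{w2} with $2k^{-1}\varphi\sin(k\xi\cdot x)$, $\varphi\in C_c^\infty(D)$. In the limit,
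\[
\gamma\,a_\omega\xi\cdot\xi=\zeta\,j_\omega\cdot\xi,\qquad\gamma\,\hat a\xi\cdot\xi=\zeta\,\hat j\cdot\xi .
\]
Consequently $(j_\omega\cdot\xi)(\hat a\xi\cdot\xi)=(\hat j\cdot\xi)(a_\omega\xi\cdot\xi)$ for all $x$ and $\xi$.

Where $\hat j=0$, this gives $j_\omega=0$. On the open set $O_{\hat c}=\{\hat j\ne0\}$ it shows first that $j_\omega$ is a multiple of $\hat j$, and then that $a_\omega$ is the same multiple of $\hat a$. Thus, with $\vartheta_\omega=\operatorname{tr}a_\omega/\operatorname{tr}\hat a\in C^1(\bar D)$,
\begin{equation}\label{prop}
j_\omega=\vartheta_\omega\hat j,\qquad a_\omega=\vartheta_\omega\hat a,\qquad b_\omega=\vartheta_\omega\hat b\qquad\text{on }O_{\hat c}.
\end{equation}
On this set, the fields $\rho\hat j$ and $\rho(\hat a\nabla w_k-(w_k+p_k)\hat j)$ are divergence free and remain so after multiplication by $\vartheta_\omega$. Hence $\hat a\nabla w_k\cdot\nabla\vartheta_\omega=0$. Multiplying by $2\cos(k\xi\cdot x)$ and passing to the limit gives $(\hat j\cdot\xi)(\hat a\xi\cdot\nabla\vartheta_\omega)=0$ for all $\xi$. Therefore
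\begin{equation}\label{const}
\nabla\vartheta_\omega=0\quad\text{on }O_{\hat c}.
\end{equation}

\emph{Step 3: the set $O=\bigcup_{\hat c}O_{\hat c}$ is empty or dense.} Suppose that a ball $B_0\subset D$ misses $O$. On $B_0$ we have $\nabla\ln(\phi^*/\phi)=\hat a^{-1}\hat b$ for every $\hat c$. Differentiation as in Step 1 shows that
\begin{equation}\label{B0}
w\text{ is constant on }B_0,\text{ for every }\hat c\text{ and every }p\in\cH.
\end{equation}
Suppose also that $\hat j(x_0)\ne0$ for some $\hat c$ and $x_0$. Then $N\ge2$, since for $N=1$ the identity $\hat\cJ=0$ means that $\hat j=0$.

Near $x_0$ there is a solution $f$ of
\[
\dv(\rho\hat a\nabla f)+\rho\hat j\cdot\nabla f=0\quad\text{with}\quad\hat j\cdot\nabla f>0 .
\]
Indeed, solve on $B(x_0,s)$ with boundary values $\hat j(x_0)\cdot(x-x_0)$. By scaling and the Schauder estimates, $\nabla f(x_0)\to\hat j(x_0)$ as $s\to0$. Choose a ball $B$ such that both properties hold near $\bar B$, and cut off $f$ away from $\bar B$.

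Take $0\le p\in C_c^\infty(B)$, $p\ne0$. On the connected set $D\setminus\bar B$, which contains $B_0$, we have $\dv(\rho\hat a\nabla w)-\rho\hat j\cdot\nabla w=0$. A solution of an elliptic equation with locally Lipschitz leading coefficients and locally bounded lower order coefficients on a connected open set vanishes identically if it vanishes on a ball \cite[Section 17.2]{Ho}. By \eqref{B0}, after subtracting a constant, $w$ is supported in $\bar B$. The equation for $f$ then gives $\hat\cD(f,w)=0$. But \eqref{w} gives $\hat\cD(f,w)=\int p\,\hat j\cdot\nabla f\,dm>0$, a contradiction.

\emph{Step 4: conclusion.} Suppose that $O$ is empty. Then $j_\omega=0$, that is, $b_\omega=a_\omega\nabla g$ with $g=\ln(\phi^*/\phi)$. By \eqref{B0}, $p^*=p$ modulo constants, so $\cD_\omega$ is symmetric by \eqref{lin}. By \eqref{sector} it equals $\int a_\omega\nabla f\cdot\nabla v\,dm$. The boundary term in \eqref{D1} therefore vanishes for all $f,v$, and $\tau_\omega=0$. This is (R).

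Suppose that $O$ is dense. Countably many of the sets $O_{\hat c}$ cover it. By \eqref{prop} and \eqref{const}, for a.e.\ $\omega$ the function $\vartheta_\omega$ is constant and $(a_\omega,b_\omega)=\vartheta_\omega(\hat a,\hat b)$ on $D$. For any fixed $\hat c$, \eqref{lin} and \eqref{sector} give
\[
\cD_\omega(f,p+p^*)=2\int a_\omega\nabla f\cdot\nabla p\,dm=\vartheta_\omega\hat\cD(f,p+p^*).
\]
By the averaged version of the first equality and the Lax--Milgram lemma, $p\mapsto p+p^*$ is onto modulo constants. Thus $\cD_\omega=\vartheta_\omega\hat\cD$, and \eqref{D1} yields $\tau_\omega=\vartheta_\omega\hat\tau$. This is (S).
\end{proof}

\section{Time averaging}\label{s5}

We can now state and prove the main results. Assumptions (A1)--(A3) remain in force.

\begin{theorem}\label{main}
Let \eqref{req} be balanced, as it is under \textup{(R)} or \textup{(S)}.
\begin{itemize}
\item[\rm(1)] There is $C$, depending only on $D$, the averaged equation and the bounds for $a,b,\tau$ in \textup{(A2)}, such that
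\begin{equation}\label{gap}
\frac Q{C(1+M)}\le\lambda-\hat\lambda\le C(1+M)^{n/2}Q .
\end{equation}
\item[\rm(2)] $\lambda=\hat\lambda$ if and only if, for a.e.\ $\omega$, $\phi$ is an eigenfunction of the elliptic problem with coefficients frozen at $\omega$.
\item[\rm(3)] For every averaged equation, the order of both factors in \eqref{gap} is optimal as $M\to\infty$, even among periodic equations in which only $c$ depends on time.
\end{itemize}
\end{theorem}

\begin{theorem}\label{range}
Consider \eqref{req} with $a,b,\tau,d$ given.
\begin{itemize}
\item[\rm(1)] For a given $\hat c$, the inequality $\lambda\ge\hat\lambda$ holds for all bounded $c$ with mean $\hat c$ if and only if the equation is balanced.
\item[\rm(2)] It holds for all bounded $c$ with $\hat c\in C^\alpha(\bar D)$ if and only if \textup{(R)} or \textup{(S)} holds.
\item[\rm(3)] In all cases $\lambda\ge\hat\lambda-\frac14\EE|\cJ|_*^2$, and the constant $\frac14$ is optimal.
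\end{itemize}
\end{theorem}

\begin{theorem}\label{nonaut}
Consider \eqref{eq} and an averaged equation obtained along $[S_i,T_i]$. Put
\[
\lambda_i=\frac{\ln\norm{U(T_i,S_i)}}{T_i-S_i},\qquad Q_i=\frac{Q(S_i,T_i)}{T_i-S_i}.
\]
\begin{itemize}
\item[\rm(1)] If the equation is balanced, then, as $i\to\infty$,
\[
\frac{Q_i}{C(1+M)}-o(1)\le\lambda_i-\hat\lambda\le C(1+M)^{n/2}Q_i+o(1).
\]
\item[\rm(2)] Let $a,b,\tau$ be independent of $t$, and let $c,d$ be uniformly continuous. Then $\lambda_i\to\hat\lambda$ if and only if
\begin{equation}\label{sep}
\frac1{T_i-S_i}\int_{S_i}^{T_i}\Bigl(\osc_D\bigl(c(t,\cdot)-\hat c\bigr)+\max_{\p D}|d(t,\cdot)-\hat d|\Bigr)dt\to0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) We have $\EE\kappa=0$, so $T^{-1}\EE\Delta(0,T)\to\lambda-\hat\lambda$. For $S=0$,
\[
\EE y_k(t)^2=\int_\RR\frac{|1-e^{-(\gamma_k+is)t}|^2}{\gamma_k^2+s^2}\,d\sigma_k(s).
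\]
The numerator lies between $(1-e^{-\gamma_1t})^2$ and $(1+e^{-\gamma_1t})^2$. Hence $T^{-1}\EE Q(0,T)\to Q$. Take expectations in Propositions~\ref{lower} and~\ref{upper}, divide by $T$, and let $T\to\infty$.

(2) By (1), equality means that a.s.\ $v_k=0$ for all $k\ge1$. The $e_k$ span a dense subspace of $\cV$, so this says that $\cR(e_0v)=v_0\int e_0v\,dx$ for all $v\in\cV$. Equivalently, $(L+c)\phi=(\hat\lambda+v_0)\phi$ and, in the Robin case, $\cB\phi=0$.

(3) First let $c=\hat c+Mc_0$, where $c_0$ is smooth, periodic with time average zero, not constant in $x$, and $\norm{c_0}_\infty=1$. Then $Q$ is a positive multiple of $M^2$, while $\lambda-\hat\lambda\le M$ by comparison. So the factor on the left of \eqref{gap} is optimal.

For the other factor, take a ball $B\subset D$ of small radius $r$ at distance $r$ from $\p D$, and cut it into two half-balls $B_\pm$. Then $m(B_\pm)\asymp r^n$. Put
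\[
c_\pm=\hat c\pm\Lambda r^{n-2}\Bigl(\frac{\mathbf 1_{B_+}}{m(B_+)}-\frac{\mathbf 1_{B_-}}{m(B_-)}\Bigr).
\]
By comparison with the Dirichlet problem on a ball of radius $r/2$ inside $B_\pm$, the principal eigenvalues for $c_\pm$ are at least $(\Lambda/C-C)r^{-2}$. Fix $\Lambda$, independently of $r$, so that they exceed $\hat\lambda+2r^{-2}$.

Let $c$ alternate between $c_+$ and $c_-$ on intervals of length $T_0$. The two principal eigenfunctions are comparable, so the comparison principle gives $\lambda\ge\hat\lambda+2r^{-2}-C_r/T_0$. For large $T_0$ we get $\lambda-\hat\lambda\ge r^{-2}$. On the other hand, the Poincar\'e inequality on $B$ gives $|V(v)|\le Cr^{n/2-1}\norm{\nabla v}$. The energy estimate for \eqref{chi} and Proposition~\ref{compare} yield $Q\le Cr^{n-2}$. Since $M\asymp r^{-2}$, we obtain $\lambda-\hat\lambda\ge M^{n/2}Q/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
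Part (1) follows from Theorem~\ref{main} and Proposition~\ref{fail}. Part (2) follows from (1), Proposition~\ref{rigid}, and the fact that (R) and (S) each imply balance.

The inequality in (3) follows by taking expectations in Proposition~\ref{lower}. To see that it can be an equality, let $\beta\ne0$ be smooth and periodic with mean zero, and consider
\[
u_t=u_{xx}+2\beta(t)u_x-\beta'(t)xu
\]
on $(0,1)$ with the Dirichlet condition. Here $\hat\lambda=-\pi^2$, $j=2\beta$ and $|\cJ|_*^2=4\beta^2$. The function $v=e^{\beta x}u$ solves $v_t=v_{xx}-\beta^2v$, so $\lambda=\hat\lambda-\EE\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonaut}]
(1) The averages of $\kappa=(\hat\cE-\cE)(\phi,\phi^*)$ over $[S_i,T_i]$ tend to zero by dominated convergence. Apply Propositions~\ref{lower} and~\ref{upper}.

(2) By (1), we must show that $Q_i\to0$ is equivalent to \eqref{sep}. Let $\delta(t)$ be the integrand in \eqref{sep}; it is bounded. We have $|V(v)|\le C\delta\norm{\nabla v}$, so $Q(S,T)\le C\int_S^T\delta^2\,dt$ by the energy estimate and Proposition~\ref{compare}. Thus \eqref{sep} implies $Q_i\to0$.

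Conversely, let $Q_i\to0$. For each $k\ge1$ the average of $|y_k|$ over $[S_i,T_i]$ tends to zero. For $\ep>0$,
\[
\frac1\ep\int_t^{t+\ep}v_k\,ds=\frac{y_k(t+\ep)-y_k(t)}\ep+\frac{\gamma_k}\ep\int_t^{t+\ep}y_k\,ds.
\]
As $v_k$ is bounded and uniformly continuous, the average of $|v_k|$ tends to zero too. The pairs $(c(t,\cdot),d(t,\cdot))$ lie in a compact subset of $C(\bar D)\times C(\p D)$. On this set $\delta$ and the $v_k$ are continuous functions, and $\delta=0$ wherever all $v_k$ with $k\ge1$ vanish. By compactness, for each $\ep>0$ there are numbers $k_0$ and $\Lambda$ such that
\[
\delta(t)\le\ep+\Lambda\sum_{k=1}^{k_0}|v_k(t)|\qquad\text{for all }t.
\]
Averaging over $[S_i,T_i]$ proves \eqref{sep}.
\end{proof}

\begin{remark}
Under the assumptions of \cite{MS}, every sequence of intervals with lengths tending to infinity has a subsequence along which the averages converge. Theorem~\ref{nonaut}(1) then recovers the inequalities $\lambda_{\sup}\ge\max\hat\lambda$ and $\lambda_{\inf}\ge\min\hat\lambda$ of that paper, the extrema being taken over all averaged equations. By part (2), $\lambda_{\inf}=\min\hat\lambda$ exactly when some minimizing averaged equation is obtained along intervals satisfying \eqref{sep}. Similarly, $\lambda_{\sup}=\max\hat\lambda$ exactly when $\lambda_i\to\lambda_{\sup}$ along some sequence of averaging intervals satisfying \eqref{sep}.
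\end{remark}

\begin{remark}
The constants in \eqref{gap} do not depend on the flow. If $\theta_t$ is replaced by $\theta_{\varkappa t}$ in a fixed balanced equation, the gap $\lambda-\hat\lambda$ is therefore comparable to
\[
\sum_{k\ge1}\int_\RR\frac{\gamma_k}{\gamma_k^2+\varkappa^2s^2}\,d\sigma_k(s),
\]
uniformly in $\varkappa>0$. This gives the exact order of convergence in the high frequency limit. Unless the gap vanishes identically, it cannot decay faster than $\varkappa^{-2}$, and it may decay more slowly. For example, take $u_t=u_{xx}$ on $(0,\pi)$ with $u_x=\cos(\varkappa t)u$ at $0$ and $u_x=0$ at $\pi$. Then $\hat\lambda=0$ and
\[
\lambda\asymp\sum_{k\ge1}\frac{k^2}{k^4+\varkappa^2}\asymp(1+\varkappa)^{-1/2}.
\]
\end{remark}

\end{document}
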